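\documentclass[runningheads]{llncs}

\usepackage{amssymb,amsmath}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{fact}{Fact}
\newcommand\opt{\mathit{opt}}
\newcommand\eps{\varepsilon}

\begin{document}

\mainmatter

\title{Nearly maximum online matchings\\ with few replacements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Clients arrive one at a time and must be matched to servers. Earlier
clients may be moved, at unit cost. How many moves per client are
needed to stay within a factor $1-\eps$ of a maximum matching? The
best previous bound that is independent of the size of the graph is
$O(1/\eps)$. We give a deterministic algorithm that makes
$O(\log^2(1/\eps))$ moves per client, amortized, and show that every
randomized algorithm needs $\Omega(\log(1/\eps))$. The cost of
accuracy is therefore polylogarithmic in $1/\eps$.

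The algorithm works for online matroid intersection, and in the case
of matchings it also allows servers to depart. Its analysis rests on
a new bound for shortest augmenting paths: if $n$ clients are inserted
in $K$ batches, then at most $4n\ln(K+1)/h$ of the paths have length
$h$ or more. It follows that an exactly maximum matching can be
restored after each of $K$ batches with $O(n\log n\log(K+1))$ moves in
total.
\end{abstract}

\section{Introduction}

A system that assigns requests to servers must usually act before it
knows the later requests. If assignments are final, the best possible
guarantee is a $1-1/e$ fraction of the optimum~\cite{KVV}. If they can
be revised, the optimum is always within reach, but each revision
interrupts a client. One would like to know how much accuracy a given
number of revisions can buy.

We study this question for {\em online bipartite matching with
replacements}. Each client arrives with a list of the servers that it
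can use. The algorithm maintains a matching, and its {\em recourse} is
the total number of assignments and reassignments that it makes. We
require that after every arrival the matching has at least $1-\eps$
times the maximum size.

Let $n$ be the final size of a maximum matching. The standard method
uses only augmenting paths of length $O(1/\eps)$, and has recourse
$O(n/\eps)$~\cite{HK,BLSZ}. The analysis of Bernstein, Holm and
Rotenberg~\cite{BHR} gives $O(n\log^2n)$ even for $\eps=0$. Summing
their estimate over the short paths alone gives
$O(n\log n\log(1/\eps))$. For fixed $\eps$ and large $n$, neither
improves on $O(n/\eps)$. The classical hard instances~\cite{GKKV}, on
the other hand, force only $\Omega(n\log(1/\eps))$. These results
leave an exponential gap in the dependence on $\eps$.

\paragraph{\bf Our results.}
We show that the dependence is polylogarithmic. A deterministic
polynomial-time algorithm maintains a $(1-\eps)$-approximate matching
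with recourse at most
\[
12\,n\ln^2(17/\eps)\ .
\]
Equivalently, $R$ moves per client give competitive ratio
$1-e^{-\Omega(\sqrt R)}$ for large $R$, where $1-O(1/R)$ was known.
The algorithm does not need to know $n$. The same bound holds when the
servers are replaced by an arbitrary matroid.

The algorithm collects clients in batches, leaves a small reserve of
them unserved, and inserts the others along shortest augmenting paths.
Our main technical result is that the number of long paths is governed
by the logarithm of the {\em number of batches}, in place of the
logarithm of the number of clients. This also gives a new bound for
exact matchings. For $K$ batches the recourse is
$O(n\log n\log(K+1))$, which is optimal up to a factor
$O(\log\log n)$ when $\log n\le K\le(\log n)^{O(1)}$.

We complement the algorithm with a lower bound of
$\Omega(n\log(1/\eps))$ for randomized algorithms. The same instances
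show that amortization is necessary, since a single arrival can cost
$\Omega(1/\eps)$. We do not determine the exact power of
$\log(1/\eps)$, which lies between one and two, and we do not improve
the bound of~\cite{BHR} for exact matchings under single arrivals.

\paragraph{\bf Related work.}
The model is due to Grove, Kao, Krishnan and Vitter~\cite{GKKV}, who
showed that exact matchings need recourse $\Theta(n\log n)$ when
clients have degree two. Our lower bound adapts their idea of joining
paths. Chaudhuri et al.~\cite{CDKL} studied random arrival orders and
forests. Bosek et al.~\cite{BLSZ} obtained recourse $O(n\sqrt n)$ for
exact matchings in all bipartite graphs, and $O(n/\eps)$ for
approximate ones. Gupta, Kumar and Stein~\cite{GKS} obtained constant
amortized recourse by allowing servers to be overloaded, which we do
not allow. Budgets that apply to each arrival or each vertex
separately are studied in~\cite{SKLA,LS}.

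The closest work is~\cite{BHR}, where it is shown that
$O(n\log n/h)$ shortest augmenting paths are longer than $h$.
Buchbinder et al.~\cite{BGHKS} extended the resulting $O(n\log^2n)$
bound to matroids. From these papers we take the plan of separating a
dense part of the instance, which can absorb few arrivals, from a
remainder in which breadth-first search expands. They describe the
dense part by balanced flows and by market equilibria. We use the sets
of the principal partition of a submodular function (see~\cite{Fuj}).
The new step is to freeze the dense part at the start of a batch and
to search from all unserved clients together.

Postponing repairs until an $\eps$ fraction of the solution is at
stake is a familiar device in dynamic matching~\cite{GP}. On its own
it costs up to $n$ per repair, which again gives $O(n/\eps)$. The fact
that many unserved clients force a short augmenting path is due to
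Hopcroft and Karp~\cite{HK}, and to Cunningham~\cite{Cun} for
matroids.

\section{The online assignment problem}
\label{s-model}

Let $M$ be a matroid with rank function $r$. Its ground set is
partitioned into sets $P_c$, one for each {\em client} $c$. For a set
$X$ of clients we write
\[
P(X)=\bigcup_{c\in X}P_c \qquad\text{and}\qquad f(X)=r(P(X))\ .
\]
An {\em assignment} is an independent set $I$ of $M$ with at most one
element in each $P_c$. It {\em serves} $c$ if it meets $P_c$. In
bipartite matching, $P_c$ is the set of edges at $c$, and a set of
edges is independent if no two share a server. Then $f(X)$ is the
number of neighbours of $X$.

Clients arrive one at a time. The arrival of $c$ reveals $P_c$, and
the algorithm may test sets of revealed elements for independence.
After the $t$-th arrival it outputs an assignment $I_t$, where
$I_0=\emptyset$. Its {\em recourse} is
\[
\sum_t |I_t\setminus I_{t-1}|\ .
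\]
Counting removals as well would at most double this. Let $\opt_t$ be
the maximum size of an assignment for the first $t$ clients. The
algorithm is {\em $(1-\eps)$-competitive} if
$|I_t|\ge(1-\eps)\opt_t$ for every input and every $t$. For a
randomized algorithm we require this in expectation.

A set of clients is {\em assignable} if some assignment serves all of
them. Every subset $X$ of an assignable set has $f(X)\ge|X|$. We use
the following standard consequence of Rado's
theorem~\cite[Section~11.2]{Oxl}.

\begin{fact}\label{fact:rado}
The assignable sets are the independent sets of a matroid on the
clients.
\end{fact}

Call the $t$-th client {\em useful} if $\opt_t>\opt_{t-1}$. This can
be tested in polynomial time by matroid intersection. By
Fact~\ref{fact:rado}, the useful clients among the first $t$ form a
basis of the matroid on these clients. They are thus an assignable set
of size $\opt_t$, and our algorithms ignore all other clients.

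\section{Overview of results}
\label{s-overview}

We begin with a single augmentation. Let $C$ be an assignable set, let
$I\subseteq P(C)$ be an assignment, and let $U\ne\emptyset$ be the set
of clients in $C$ that $I$ does not serve.

\begin{definition}\label{def:layers}
The {\em search sets} $X_1\subseteq X_2\subseteq\cdots\subseteq C$ are
defined as follows. Set $X_1=U$. If $I$ spans $P(X_i)$, then $X_{i+1}$
consists of $X_i$ and all clients whose element in $I$ lies on the
circuit of $I+e$ for some $e\in P(X_i)\setminus I$. The {\em depth} of
$I$ in $C$ is the first index $h$ such that $I$ does not span
$P(X_h)$.
\end{definition}

For matchings, the depth is the number of clients on a shortest
augmenting path that starts anywhere in $U$.

\begin{proposition}\label{prop:augment}
The depth $h$ is at most $|C|/|U|$. In polynomial time one can find an
assignment $I'\subseteq P(C)$ with $|I'\setminus I|\le h$ that serves
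all clients served by $I$ and exactly one client of $U$.
\end{proposition}

This is classical, and we include the derivation in
Appendix~\ref{a-prelim}. We call the step from $I$ to $I'$ a
{\em shortest augmentation in $C$}, and we call $h$ its {\em length}.

The bound $|C|/|U|$ reflects linear growth of the search sets. They
would grow geometrically if $f(X)\ge(1+\lambda)|X|$ held for all $X$.
The next definition measures how far this condition is from holding.

\begin{definition}\label{def:deficit}
For $\lambda>0$, the {\em deficit} of an assignable set $C$ is
\[
\delta_\lambda(C)=\max_{X\subseteq C}\bigl((1+\lambda)|X|-f(X)\bigr)\ .
\]
\end{definition}

As $\lambda$ varies, the maximizers describe the principal partition
of $C$ with respect to $f$. We need only two properties of the
deficit. It cannot decrease when clients are added, and since
$f(X)\ge|X|$ it satisfies
\begin{equation}\label{e-deficit}
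0\le\delta_\lambda(C)\le\lambda|C|\ .
\end{equation}
Suppose that a batch of clients has just arrived. The following lemma
says that augmentations stay short until the number of unserved new
clients is close to the increase in the deficit.

\begin{lemma}\label{lem:batch}
Let $C'\subseteq C$, let $\lambda>0$, and let $h\ge1$ be an integer.
If $I$ has depth at least $h$ in $C$, then
\[
|U\setminus C'|\ \le\ \delta_\lambda(C)-\delta_\lambda(C')
+\frac{\lambda|C|}{(1+\lambda)^h-1}\ .
\]
\end{lemma}

The proof is in Appendix~\ref{a-batch}. Over a sequence of batches the
differences of deficits telescope. The last term is paid once per
batch, but it decays exponentially in $h$. Balancing the two gives our
main technical result, proved in Appendix~\ref{a-tail}.

\begin{theorem}\label{thm:tail}
Let $C_0\subseteq C_1\subseteq\dots\subseteq C_K$ be assignable sets,
with $K\ge1$ and $|C_K|\le n$. Start from any assignment contained in
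$P(C_0)$. For $k=1,\dots,K$, perform at most $|C_k\setminus C_{k-1}|$
shortest augmentations in $C_k$. Then for every integer $h\ge1$, at
most
\[
\frac{4n\ln(K+1)}{h}
\]
of the augmentations have length $h$ or more. If all have length at
most $L$, where $L\ge1$, then their total length is at most
$4n\ln(K+1)(1+\ln L)$.
\end{theorem}

To restore a maximum assignment after a batch, we need one
augmentation for each useful client in it. Taking $L=n$ gives the
following.

\begin{corollary}\label{cor:exact}
If the clients arrive in $K$ batches of arbitrary sizes, and the final
optimum is $n\ge1$, then a maximum assignment can be restored after
every batch with total recourse at most $4n\ln(K+1)(1+\ln n)$.
\end{corollary}

With one useful client per batch, this recovers the $O(n\log^2n)$
bounds of~\cite{BHR,BGHKS}.

For approximate assignments we can make both $K$ and $L$ independent
of $n$. While the optimum doubles, batches of size about $\eps n$ give
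$K=O(1/\eps)$. Leaving about $\eps n$ clients unserved gives
$L=O(1/\eps)$, by Proposition~\ref{prop:augment}.
Algorithm~\ref{alg} does both.

\begin{algorithm}[ht]
\caption{Batched shortest augmentations}
\label{alg}
\begin{algorithmic}[1]
\STATE $q\leftarrow\lceil2/\eps\rceil$;\quad $d\leftarrow1$;\quad
       $C\leftarrow\emptyset$;\quad $I\leftarrow\emptyset$
\FOR{each useful client $c$, on its arrival}
  \STATE $C\leftarrow C\cup\{c\}$
  \IF{$d$ divides $|C|$}
    \WHILE{at least $d$ clients of $C$ are unserved}
      \STATE apply a shortest augmentation in $C$ to $I$
    \ENDWHILE
  \ENDIF
  \IF{$|C|=2qd$}
    \STATE $d\leftarrow2d$
  \ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
For every matroid and every $0<\eps<1$, Algorithm~\ref{alg} is
$(1-\eps)$-competitive and runs in polynomial time. For every $t$, its
recourse over the first $t$ arrivals is at most
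$12\,\opt_t\ln^2(17/\eps)$.
\end{theorem}

We prove this in Appendix~\ref{a-main}. The next theorem, proved in
Appendix~\ref{a-lower}, shows that one logarithm is unavoidable and
that no similar bound holds for individual arrivals.

\begin{theorem}\label{thm:lower}
Let $N\ge2$ be a power of two. Consider bipartite matching with $N$
servers and fewer than $N$ clients, each of degree two.
\begin{enumerate}
\item
Let $1/N\le\eps\le1/32$. Every randomized $(1-\eps)$-competitive
algorithm has expected recourse at least
$\frac N{32}\log_2\frac1{32\eps}$ on some input. On some input, a
single arrival has expected recourse at least $1/(1024\eps)$.
\item
Every randomized algorithm that holds a maximum matching after each
batch has expected recourse at least $\frac N{16}\min\{K,\log_2N\}$ on
some input with at most $K$ batches.
\end{enumerate}
\end{theorem}

\section{Forest packing and departing servers}
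\label{s-applications}

Since Theorem~\ref{thm:main} holds for every matroid, it covers
servers with arbitrary capacities, and nested capacity constraints on
groups of servers. It also covers some problems in which the
{\em edges} of a graph arrive.

\begin{corollary}\label{cor:forests}
Let the edges of a graph arrive one at a time, and fix $k\ge1$. One
can maintain $k$ edge-disjoint forests whose total size is always at
least $1-\eps$ times the maximum possible. If the final maximum is
$n$, then edges are placed in a forest, or moved between forests, at
most $12n\ln^2(17/\eps)$ times.
\end{corollary}

\begin{proof}
Let $M$ be the direct sum of $k$ copies of the cycle matroid of the
graph. Each edge is a client, whose part consists of its $k$ copies.
The assignments are exactly the families of $k$ edge-disjoint forests,
so Theorem~\ref{thm:main} applies.
\qed
\end{proof}

The same proof works for the union of any $k$ matroids, and the cost
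per element does not depend on $k$.

We can also let servers leave. A departing server is deleted with its
edges, and the matching is compared with a maximum matching of the
current graph.

\begin{theorem}\label{thm:depart}
Let $0<\eps\le1/2$. Starting with no clients, consider any sequence of
$T$ events, each the arrival of a client or the departure of a server.
A deterministic polynomial-time algorithm maintains a matching of at
least $1-\eps$ times the maximum size, with recourse
$O(T\log^2(1/\eps))$.
\end{theorem}

The proof, in Appendix~\ref{a-depart}, treats a departure as the
arrival of a client that can use only the departing server.

\section{Further research}

\paragraph{The power of the logarithm.}
Theorems~\ref{thm:main} and~\ref{thm:lower} differ by a factor of
order $\log(1/\eps)$. A deterministic $(1-\eps)$-competitive algorithm
is exact when $\eps<1/n$. Hence any deterministic bound of
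$o(\log^2(1/\eps))$ per client would also improve the bound
of~\cite{BHR}. It would be interesting to know whether a randomized
algorithm can achieve $O(\log(1/\eps))$.

\paragraph{Waiting times.}
Algorithm~\ref{alg} limits the number of unserved clients, but a
particular useful client may remain unserved forever.
Corollary~\ref{cor:exact} serves each useful client by the end of its
batch, at the price of a factor $\log n$. What can be achieved between
these two guarantees?

\appendix

\section{Appendix: Preliminaries}
\label{a-prelim}

Let $C$, $I$, $U$ and the search sets be as in
Definition~\ref{def:layers}.

\begin{fact}\label{fact:step}
If $I$ spans $P(X_i)$, then for every $D\subseteq C$,
\[
|X_{i+1}\setminus D|\ \ge\ f(X_i\cup D)-f(D)+|U\setminus D|\ .
\]
\end{fact}

\begin{proof}
Let $J=I\cap P(X_{i+1})$. An element of $P(X_i)\cap I$ belongs to $J$.
For an element $e\in P(X_i)\setminus I$, the circuit of $I+e$ is
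contained in $J+e$, by the definition of $X_{i+1}$. Hence $J$ spans
$P(X_i)$, and
\[
f(X_i\cup D)\ \le\ r(J\cup P(D))\ \le\ f(D)+|J\setminus P(D)|\ .
\]
The set $J\setminus P(D)$ has one element for each served client of
$X_{i+1}\setminus D$. Since $U\subseteq X_{i+1}$, there are
$|X_{i+1}\setminus D|-|U\setminus D|$ such clients.
\qed
\end{proof}

\paragraph{\bf Proof of Proposition~\ref{prop:augment}.}
Take $D=\emptyset$ in Fact~\ref{fact:step}. As $f(X_i)\ge|X_i|$, we
have $|X_{i+1}|\ge|X_i|+|U|$ whenever $X_{i+1}$ is defined. So the
depth $h$ is finite and $h|U|\le|X_h|\le|C|$.

Consider the following digraph on $P(C)$. An element $e\notin I$ is a
{\em source} if its client is unserved, and a {\em sink} if $I+e$ is
independent in $M$. For $a\in I$ and $e\notin I$, there is an arc from
$e$ to $a$ if $I-a+e$ is independent in $M$, and an arc from $a$ to
$e$ if $I-a+e$ has at most one element in each part. The augmenting
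path theorem for matroid intersection~\cite[Section~41.2]{Sch} states
that, if $Q$ is the vertex set of a shortest path from the sources to
the sinks, then $I'=I\triangle Q$ is independent in $M$ and has at
most one element in each part.

By induction on $i\le h$, every element of $P(X_i)\setminus I$ can be
reached from a source by a path with at most $i$ elements outside $I$.
The set $P(X_h)$ contains a sink, so $|I'\setminus I|\le h$. Only the
first vertex of a shortest path is a source. Therefore each element of
$I$ on the path is followed by an element of the same part. Thus $I'$
serves the clients served by $I$, together with the client of the
first vertex. The path is found by breadth-first search.
\qed

\section{Appendix: Proof of Lemma~\ref{lem:batch}}
\label{a-batch}

Choose $D\subseteq C'$ that attains the deficit of the {\em old} set
$C'$, so that
\begin{equation}\label{e-old}
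(1+\lambda)|D|-f(D)=\delta_\lambda(C')\ .
\end{equation}
Set $\Delta=\delta_\lambda(C)-\delta_\lambda(C')\ge0$. For every
$X\subseteq C$, Definition~\ref{def:deficit} gives
\[
(1+\lambda)|X\cup D|-f(X\cup D)\ \le\ \delta_\lambda(C)\ .
\]
Subtracting~\eqref{e-old}, we obtain
\begin{equation}\label{e-expand}
f(X\cup D)-f(D)\ \ge\ (1+\lambda)|X\setminus D|-\Delta\ .
\end{equation}

Let $m=|U\setminus D|$ and $y_i=|X_i\setminus D|$. The depth is at
least $h$, so $I$ spans $P(X_i)$ for every $i<h$. By
Fact~\ref{fact:step} and~\eqref{e-expand},
\[
y_{i+1}\ \ge\ (1+\lambda)y_i+(m-\Delta)
\qquad\text{for } 1\le i<h\ .
\]
Also $y_1=m\ge m-\Delta$. By induction, whatever the sign of
$m-\Delta$,
\[
|C|\ \ge\ y_h\ \ge\ (m-\Delta)\sum_{i=0}^{h-1}(1+\lambda)^i
\ =\ (m-\Delta)\,\frac{(1+\lambda)^h-1}{\lambda}\ .
\]
Finally, $D\subseteq C'$ implies $|U\setminus C'|\le m$, and the lemma
follows.
\qed

\section{Appendix: Proof of Theorem~\ref{thm:tail}}
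\label{a-tail}

Fix $h$ and $\lambda>0$, and call an augmentation {\em long} if its
length is at least $h$. Let $A_h$ be the total number of long
augmentations.

Consider round $k$, and let $b=|C_k\setminus C_{k-1}|$. At the start
of the round all $b$ new clients are unserved. Suppose that the first
long augmentation of the round is its $j$-th augmentation. The round
has at most $b$ augmentations, so at most $b-j+1$ of them are long.
Each augmentation serves exactly one more client, so just before the
$j$-th, at least $b-j+1$ new clients are still unserved. Apply
Lemma~\ref{lem:batch} at that moment, with $C'=C_{k-1}$ and $C=C_k$.
It shows that the number of long augmentations in round $k$ is at most
\[
\delta_\lambda(C_k)-\delta_\lambda(C_{k-1})
+\frac{\lambda n}{(1+\lambda)^h-1}\ .
\]
This quantity is nonnegative, so the bound also holds for a round with
no long augmentation. Summing over $k$ and using~\eqref{e-deficit},
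\[
A_h\ \le\ \lambda n+\frac{K\lambda n}{(1+\lambda)^h-1}\ .
\]

Let $\ell=\ln(K+1)$ and choose $\lambda=e^{\ell/h}-1$. Then
$(1+\lambda)^h-1=K$, and so
\[
A_h\ \le\ 2n\,(e^{\ell/h}-1)\ .
\]
If $h\ge\ell$, then $A_h\le4n\ell/h$, because $e^x-1\le2x$ for
$0\le x\le1$. If $h<\ell$, then $A_h\le n\le4n\ell/h$, because there
are at most $n$ augmentations in all. This proves the first claim.

If all lengths are at most $L$, then their sum is
\[
\sum_{h=1}^{\lfloor L\rfloor}A_h
\ \le\ 4n\ell\sum_{h=1}^{\lfloor L\rfloor}\frac1h
\ \le\ 4n\ell\,(1+\ln L)\ .
\]
This proves the second claim.
\qed

\section{Appendix: Proof of Theorem~\ref{thm:main}}
\label{a-main}

After the $t$-th arrival, $C$ is assignable and $|C|=\opt_t$. Number
the useful clients in order of arrival, and let {\em phase $p$}
consist of those that arrive while $d=2^p$. Phase $0$ contains clients
$1,\dots,2q$, in $2q$ batches of size one. For $p\ge1$, phase $p$
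contains clients $q2^p+1,\dots,q2^{p+1}$, in $q$ batches of size
$2^p$. The while loop is run exactly when a batch is completed.

\paragraph{Accuracy.}
At the start of a batch in phase $p$, and again after its while loop,
at most $2^p-1$ clients of $C$ are unserved. While the batch is
incomplete, at most $2^p-1$ more are added. So every assignment output
in phase $p$ leaves at most $2(2^p-1)$ clients of $C$ unserved. For
$p=0$ this number is zero. For $p\ge1$ we have $|C|>q2^p$, and the
number is less than $2|C|/q\le\eps|C|$.

\paragraph{Recourse.}
When a batch of phase $p$ is completed, at most $2^{p+1}-1$ clients
are unserved, and the loop stops when $2^p-1$ remain. It therefore
performs at most $2^p$ augmentations, which is the size of the batch.
Each is performed with $|U|\ge2^p$ and $|C|\le q2^{p+1}$. By
Proposition~\ref{prop:augment}, its length is at most $2q$.

Fix $t$ and let $n=\opt_t\ge1$. Let $n_p$ be the largest size of $C$
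in phase $p$ up to time $t$. Apply Theorem~\ref{thm:tail} to the
completed batches of phase $p$, if there are any, with $K\le2q$ and
$L=2q$. The recourse of the phase is at most
\[
4n_p\ln(2q+1)\,(1+\ln2q)\ .
\]
Let $p^*$ be the phase of the $n$-th useful client, so that
$n_{p^*}=n$. If $p^*\ge1$, then
\[
\sum_{p<p^*}n_p\ =\ \sum_{p<p^*}q2^{p+1}\ <\ 2q2^{p^*}\ <\ 2n\ .
\]
In all cases $\sum_pn_p\le3n$. Since $q\le3/\eps$, both $2q+1$ and
$2eq$ are at most $17/\eps$. The total recourse is thus at most
$12n\ln^2(17/\eps)$.

The algorithm makes one test of usefulness per arrival and at most $n$
augmentations, so it runs in polynomial time.
\qed

\section{Appendix: Proof of Theorem~\ref{thm:lower}}
\label{a-lower}

View a client of degree two as an edge between its two servers. We
construct a random input, independently of the algorithm, in stages
$j=0,1,\dots,\log_2N-1$. Before stage $j$, the clients form $N/2^j$
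disjoint paths with $2^j$ servers each. In stage $j$ we pair up these
paths in a fixed way. For each pair, a new client joins an end of one
path to an end of the other. All ends are chosen uniformly and
independently. At all times, some matching serves every client.

Call a path {\em full} if the algorithm serves all of its clients. A
full path has exactly one free server, and this server determines the
matching on the path, since each client must use its endpoint that is
farther from it. Before stage $j$, mark in each full path an end at
distance at least $(2^j-1)/2$ from the free server. Mark an arbitrary
end in every other path. Call a pair {\em far} if its new client joins
the two marked ends. Each of the $N/2^{j+1}$ pairs is far with
probability at least $1/4$.

Consider a far pair whose two paths are full before the stage and
whose joined path is full after it. The new client occupies the marked
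end of one of the two paths. Every client between that end and the
formerly free server of that path has changed its server. Counting the
new client, the pair contributes at least $(2^j-1)/2+1\ge2^{j-1}$ to
the recourse of the stage.

Let $u_j$ and $u_{j+1}$ be the numbers of unserved clients before and
after stage $j$. At most $u_j+u_{j+1}$ pairs fail the fullness
conditions. For a $(1-\eps)$-competitive algorithm, each of these two
numbers has expectation at most $\eps N$. Hence the expected recourse
of stage $j$ is at least
\begin{equation}\label{e-stage}
2^{j-1}\Bigl(\frac N{2^{j+3}}-2\eps N\Bigr)
\ =\ \frac N{16}-2^j\eps N\ .
\end{equation}

This is at least $N/32$ whenever $2^j\le1/(32\eps)$. There are more
than $\log_2(1/(32\eps))$ such indices $j\ge0$, and all of these
stages occur because $N\ge1/\eps$. This gives the first bound on
average over the input, and so for some fixed input. The last such
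stage has $2^j>1/(64\eps)$ and consists of $N/2^{j+1}$ arrivals. One
of them has expected recourse at least $2^j/16>1/(1024\eps)$.

For the second part, present each of the first $\min\{K,\log_2N\}$
stages as a batch, and use~\eqref{e-stage} with $\eps=0$.
\qed

\section{Appendix: Proof of Theorem~\ref{thm:depart}}
\label{a-depart}

We divide the events into epochs. Suppose that at the start of an
epoch the maximum matching size is $\nu$, and that we hold a matching
of size at least $(1-\eps)\nu$. Set
\[
d=\max\{1,\lfloor\eps\nu/4\rfloor\}
\qquad\text{and}\qquad
\tau=\max\{1,\lfloor\nu/2\rfloor\}\ .
\]
The epoch lasts for $\tau$ events. Note that $d\ge\eps\nu/8$ and
$\nu\le3\tau$.

By Fact~\ref{fact:rado}, the served clients extend to an assignable
set $C$ of size $\nu$. We first perform shortest augmentations in $C$
until fewer than $d$ of its clients are unserved. There are at most
$\eps\nu$ of these, each of length at most $\nu/d$, so they cost at
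most $8\nu$.

During the epoch we work in an auxiliary graph. It retains the servers
that depart in this epoch, and for each of them it receives a dummy
client adjacent to that server alone. Every real or dummy client that
increases the auxiliary optimum is added to $C$. By
Fact~\ref{fact:rado}, $C$ remains assignable in the auxiliary graph,
and $|C|$ equals the auxiliary optimum. After every $d$ additions, we
perform shortest augmentations in $C$ until fewer than $d$ of its
clients are unserved. We output the auxiliary matching without its
edges at departed servers. The recourse of the output is at most that
of the auxiliary matching.

\paragraph{Accuracy.}
Suppose that $z$ servers have departed in the epoch and that the true
optimum is now $\nu'$. A maximum matching of the true graph, together
with the $z$ dummy edges, shows that $|C|\ge\nu'+z$. The auxiliary
matching has size at least $|C|-2(d-1)$, and the output omits at most
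$z$ of its edges. So the output has size at least $\nu'-2(d-1)$. If
$d=1$, it is maximum. If $d>1$, then $\nu\ge2$ and
$\nu'\ge\nu-\tau\ge\nu/2$, whence $2(d-1)\le\eps\nu/2\le\eps\nu'$. In
particular, the assumption made at the start of the epoch holds for
the next one.

\paragraph{Recourse.}
Throughout the epoch, $|C|\le\nu+\tau\le4\tau$. There are at most
$\tau/d=O(1/\eps)$ completed batches, and each is followed by at most
$d$ augmentations. By Proposition~\ref{prop:augment}, these have
length at most $4\tau/d=O(1/\eps)$. By Theorem~\ref{thm:tail}, the
epoch costs $O(\tau\log^2(1/\eps))$, including the initial
augmentations.

The values of $\tau$ for the completed epochs sum to at most $T$. An
unfinished last epoch has $\tau\le T$, because $\nu$ is at most the
number of arrivals. The total recourse is therefore
$O(T\log^2(1/\eps))$.
\qed

\end{document}
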